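# Truncated tensor spaces and newforms for inner forms and covers of $p$-adic $\mathrm{GL}_m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the theory of local newforms for $\mathrm{GL}_m(D)$, where $D$ is a $p$-adic division algebra, and for its tame covers with commuting blocks, which include Savin's metaplectic covers. For every irreducible representation we compute the dimension of the space of forms of every level. We also describe the tensor space of pro-$p$ Iwahori fixed vectors in the Gelfand–Graev module, on which the level acts by truncation.

As an application, we extend the theorems of Jacquet–Piatetski-Shapiro–Shalika and Reeder to all inner forms. The newforms of a generic representation form a copy of its Whittaker space, and their level is determined by the Artin conductor.

## 1. Introduction

### 1.1. On newforms and Whittaker models

**1.1.1. Newforms.** Let $F$ be a non-Archimedean local field of residual characteristic $p$. Let $D$ be a central division algebra of dimension $d^2$ over $F$, with maximal order $\mathcal O$ and maximal ideal $\mathfrak p$. Put $G_m=\mathrm{GL}_m(D)$, $K_m=\mathrm{GL}_m(\mathcal O)$ and
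$$K(j)=\{g\in K_m : \text{the last row of } g \text{ is } (0,\dots,0,1) \bmod \mathfrak p^j\}.$$
Throughout, $\binom ab=0$ if $a<b$.

Suppose that $D=F$ and that $\pi$ is irreducible and generic, with Artin conductor $a(\pi)$. Then
$$\dim\pi^{K(j)}=\binom{j-a(\pi)+m-1}{m-1}.\tag{1.1.1}$$
This is due to Casselman [C73] for $m=2$, and to Jacquet–Piatetski-Shapiro–Shalika [JPSS81] and Reeder [Re91] in general (see also [J12]). The vectors of lowest level are the *newforms*. Non-generic representations of $\mathrm{GL}_m(F)$ are treated by Kondo–Yasuda [KY12] and, with a larger family of subgroups, by Atobe–Kondo–Yasuda [AKY22].

**1.1.2. Inner forms and metaplectic groups.** The classical proof of (1.1.1) uses the Rankin–Selberg functional equation, which rests on the uniqueness of Whittaker models. Uniqueness fails when $D\ne F$, and it fails for metaplectic covers. The Whittaker spaces $\mathrm{Wh}(\pi)$ of these groups are studied in [NS23, P25, GGK25, GWZ26].

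Much less is known about their newforms. Prasad–Raghuram [PR00] began the theory for $\mathrm{GL}_2(D)$ and worked it out for principal series and certain cuspidal representations. Roberts–Schmidt [RS11] counted newforms for the double cover of $\mathrm{SL}_2$ in terms of Whittaker models. As far as we know, the following problems have remained open for inner forms and covers of $\mathrm{GL}_m$:

- (P1) find the least $j$ with $\pi^{K(j)}\neq0$;
- (P2) describe the space of newforms;
- (P3) compute $\dim\pi^{K(j)}$ for all $j$.

### 1.2. On tensor spaces and their truncations

**1.2.1. The pro-$p$ level.** Building on [GGK26], Buciumas–Lai [BL26] identify the pro-$p$ Iwahori fixed vectors in the Gelfand–Graev module of Savin's cover with a tensor power of a rank one module, in the style of [KMS95]. The size of this tensor space does not depend on the cover. They reach the Iwahori level from it by applying an idempotent.

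A similar tensor space appears for $G_{m-1}\subset G_m$. A cuspidal representation $\pi$ restricts to $G_{m-1}$ as $\mathrm{Wh}(\pi)$ tensored with the Gelfand–Graev module. Its vectors fixed by the pro-$p$ Iwahori subgroup $I^{(1)}\subset G_{m-1}$ therefore form a space
$$\mathrm{Wh}(\pi)\otimes\mathbb V^{\otimes(m-1)},\qquad \mathbb V=\mathbb C[D^\times/(1+\mathfrak p)].$$
Write $\mathbb V_{[a,b]}$ for the span of the classes with valuation in $[a,b]$. Let $N$ and $\bar N$ be the unipotent groups of the last column and the last row. Let $r(\pi)$ be the depth of $\pi$, normalized by the valuation of $D$.

**Theorem A** (Theorem 3.2.1). *Let $\pi$ be an irreducible cuspidal representation of any tame cover of $G_m$, $m\ge2$. Then $mr(\pi)$ is an integer, and the vectors fixed by $I^{(1)}$, $N(\mathfrak p^i)$ and $\bar N(\mathfrak p^j)$ form the subspace*
$$\mathrm{Wh}(\pi)\otimes\big(\mathbb V_{[1-i,\;j-1-mr(\pi)]}\big)^{\otimes(m-1)}.$$

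Averaging over $K_{m-1}$ leaves one copy of $\mathrm{Wh}(\pi)$ for each strictly decreasing sequence of valuations. This is where the binomial coefficients come from.

**1.2.2. The dimension formula.** If $\pi$ has cuspidal support $\rho_1,\dots,\rho_t$, with $\rho_i$ of rank $m_i$, put $\mathrm{sw}(\pi)=\sum_i m_i\,r(\rho_i)$. Let $s_k(\pi)$ be the dimension of the space of spherical vectors in the $k$-th Bernstein–Zelevinsky derivative of $\pi$. Thus $s_0(\pi)=\dim\pi^{K_m}$ and $s_m(\pi)=\dim\mathrm{Wh}(\pi)$.

**Theorem B** (Theorem 4.3.1). *Let $\pi$ be an irreducible representation of $G_m$, or of a tame cover of $G_m$ with commuting blocks. For all $j\ge1$,*
$$\dim\pi^{K(j)}=\sum_{k=1}^m s_k(\pi)\binom{j-\mathrm{sw}(\pi)-1}{k-1}.$$
*If $k\geq0$ is least with $s_k(\pi)\ne0$, the newforms have level $\mathrm{sw}(\pi)+k$ and form a space of dimension $s_k(\pi)$.*

For inner forms this takes the classical shape. The scalar matrices $D^\times$ act on both $\pi^{K(j)}$ and $\mathrm{Wh}(\pi)$.

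**Theorem C** (Theorem 4.4.1). *Let $\pi$ be an irreducible representation of $\mathrm{GL}_m(D)$ with $\mathrm{Wh}(\pi)\neq0$. Let $a(\pi)$ be the Artin conductor of its Langlands parameter, and put $c=a(\pi)-m(d-1)$. As a representation of $D^\times$, the space $\pi^{K(j)}$ is a direct sum of $\binom{j-c+m-1}{m-1}$ copies of $\mathrm{Wh}(\pi)$.*

These theorems solve (P1)–(P3), with no restriction on $p$ or on the depth.

**1.2.3. Methods and scope.** We use neither zeta integrals nor the classification of cuspidal representations. Several ingredients adapt known arguments.

- The vectors of §3.1 go back to Rodier [Ro75] and Mœglin–Waldspurger [MW87]. We follow them down to the exact depth.
- Lemma 2.3.1 is the split stratum argument of [K88, B99].
- The count in Lemma 4.1.1 appears for $D=F$ in [KY12, AKY22].
- For certain cuspidal representations of $\mathrm{GL}_m(F)$, newforms are obtained by averaging vectors in types in [GK25].

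For covers whose blocks do not commute, such as the Kazhdan–Patterson covers, we treat only cuspidal representations. Some non-generic representations have no $K(j)$-fixed vector for any $j$. We do not extend the subgroups of [AKY22] to them.

## 2. Covers, filtrations and derivatives

In this section we fix notation and write every irreducible representation as a product of pieces, each of a single depth.

### 2.1. Tame covers

Let $\varpi$ be a uniformizer of $D$, let $v$ be the valuation with $v(\varpi)=1$, and put $\kappa=\mathcal O/\mathfrak p$ and $K_m^+=1+M_m(\mathfrak p)$. Fix a character $\psi_D$ of $D$ that factors through the reduced trace and is trivial on $\mathfrak p$ but not on $\mathcal O$.

A *tame cover* is a topological central extension $\widetilde G_m$ of $G_m$ by $\mu_n$, with $p\nmid n$, together with a splitting over $K_m$. The case $n=1$ is allowed. Pro-$p$ subgroups and unipotent radicals lift uniquely, so their lifts are compatible with inclusions and with conjugation. We view these groups and $K_m$ as subgroups of $\widetilde G_m$. Other matrices are lifted arbitrarily.

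Representations are smooth, complex and genuine. Averaging over a compact subgroup $H$ is written $e_H$.

The cover has *commuting blocks* if, for all $a+b=m$, the preimages of the two factors of $G_a\times G_b$ commute. Savin's cover, used in [BL26], is an example. For such a cover, permutation matrices identify the preimages of all diagonal blocks of a given size. We then have the usual normalized parabolic induction $\pi_1\times\pi_2$. Whenever we use this product, commuting blocks are assumed.

### 2.2. Filtrations and skew polynomials

For $y\in\mathbb R^m$ and $s\in\mathbb R$ put
$$\mathfrak g_{y,s}=\{X\in M_m(D): v(X_{ab})\ge s-y_a+y_b\},$$
and define $\mathfrak g_{y,s+}$ by strict inequalities. The groups $G_{y,s}=1+\mathfrak g_{y,s}$ for $s>0$, and $G_{y,s+}=1+\mathfrak g_{y,s+}$ for $s\geq0$, are pro-$p$. They have Iwahori factorizations, and $[G_{y,s},G_{y,s'}]\subset G_{y,s+s'}$.

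The graded ring $\operatorname{gr}D$ is a ring of skew Laurent polynomials over $\kappa$. Its nonzero homogeneous elements are invertible, so ordinary linear algebra applies to its graded modules. The ring $\bigoplus_s\mathfrak g_{y,s}/\mathfrak g_{y,s+}$ is the endomorphism ring of the graded right module $E_y$ with basis $\mathbf e_1,\dots,\mathbf e_m$, where $\deg \mathbf e_a=y_a$.

Under the pairing $\langle X,Z\rangle=\psi_D(\sum_{a,b}X_{ab}Z_{ba})$, the annihilator of $\mathfrak g_{y,s}$ is $\mathfrak g_{y,(-s)+}$. For $s>0$ the characters of $G_{y,s}/G_{y,s+}$ are therefore $1+Z\mapsto\langle X,Z\rangle$, where $X$ is an endomorphism of $E_y$ of degree $-s$. We call them *characters of level $s$*. Such a character is *nilpotent* or *invertible* if $X$ is.

The *depth* $r(\pi)$ of an irreducible $\pi$ is the least $s\ge0$ such that $\pi^{G_{y,s+}}\ne0$ for some $y$. This is $d$ times the usual depth. We use two results of Moy–Prasad [MP94, MP96].

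- **(M1)** The depth is attained. Characters of level $s>r(\pi)$ that occur in $\pi$ are nilpotent. If $r(\pi)>0$, those of level $r(\pi)$ that occur are not nilpotent.
- **(M2)** If $\pi$ is cuspidal, no nonzero vector of $\pi^{K_m^+}$ is fixed by the unipotent radical of a proper parabolic subgroup of $\mathrm{GL}_m(\kappa)$.

The proof of (M1) involves only pro-$p$ subgroups and their conjugates, so it applies to tame covers. For (M2) on covers, see [HW09].

We call a smooth representation *$r$-bounded* if all characters of level $s>r$ occurring in it are nilpotent.

**Lemma 2.2.1.** *Suppose that a character $X$ of level $s$ occurs in $\sigma_1\times\dots\times\sigma_t$. Then $X$ is conjugate to a block triangular character whose $i$-th diagonal block occurs in $\sigma_i$. Similarly, if the product has a nonzero $G_{y,s+}$-fixed vector, then each $\sigma_i$ has one, for a suitable point in place of $y$.*

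*Proof.* Let $f$ be an eigenfunction and let $f(g)\neq0$. By the Iwasawa decomposition we may choose $g$ to conjugate the filtration of $y$ to that of some $y'\in\mathbb R^m$. The conjugated character is then trivial on the unipotent radical, and $f(g)$ is an eigenvector for its restriction to the Levi subgroup. The same argument applies to fixed vectors. ∎

An irreducible representation is *pure of depth $r$* if all members of its cuspidal support have depth $r$. It is then $r$-bounded, by the lemma and (M1).

### 2.3. Split characters

**Lemma 2.3.1.** *Suppose that $\pi$ contains a character of level $s$ that is neither nilpotent nor invertible. Then some Jacquet module of $\pi$, along a standard maximal parabolic subgroup, contains an invertible character of level $s$ of the first block. The same holds with the second block in place of the first.*

*Proof.* Call the character $\chi$, with endomorphism $X$. Choose homogeneous bases of the two summands in the Fitting decomposition of $X$, and lift them to $D^m$. After this conjugation $X=\operatorname{diag}(X_1,X_2)$, with one block invertible and the other nilpotent, in whichever order we like.

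Let $M$ be the corresponding Levi subgroup, and let $R,\bar R$ be the upper and lower unipotent radicals. Subscripts denote their filtration subgroups.

The map $Z\mapsto XZ-ZX$ is bijective on each off-diagonal block, since it is a difference of commuting invertible and nilpotent operators. Hence, for $0<c<s$, the value of $\chi$ on commutators is a perfect pairing
$$R_{y,c}/R_{y,c+}\times\bar R_{y,s-c}/\bar R_{y,(s-c)+}\to\mathbb C^\times.\tag{2.3.1}$$
On the $\chi$-eigenspace of $\pi$, the two groups commute up to this pairing.

*Step 1.* The $\chi$-eigenspace is fixed by $R_{y,s}$. Suppose that it contains a nonzero vector fixed by $R_{y,c+}$, where $0<c<s$. We may take this vector to be an eigenvector of the abelian group $R_{y,c}$. By (2.3.1), one of its $\bar R_{y,s-c}$-translates is fixed by $R_{y,c}$. After finitely many steps we obtain a $\chi$-eigenvector $f\neq0$ fixed by $R_{y,0+}$.

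*Step 2.* Let $y(\tau)$ be obtained from $y$ by adding $\tau$ to the coordinates of the first block. Then
$$M_{y(\tau),s}=M_{y,s},\qquad R_{y(\tau),c}=R_{y,c-\tau},\qquad \bar R_{y(\tau),c}=\bar R_{y,c+\tau}.$$
Moreover, $X$ defines a character of level $s$ at each $y(\tau)$.

Suppose that $f'\neq0$ is a $\chi$-eigenvector of $M_{y,s}$, fixed by $R_{y(\tau),s/2+}$ and $\bar R_{y(\tau),s/2}$. This holds for $f'=f$ and $\tau=s/2$. Apply (2.3.1) at $y(\tau)$. The translates of $f'$ by $R_{y(\tau),s/2}/R_{y(\tau),s/2+}$ are eigenvectors of $\bar R_{y(\tau),s/2}$ with distinct characters. So their average is nonzero.

This average is a $\chi$-eigenvector of $M_{y,s}$, and it is fixed by $R_{y(\tau),s/2}$ and $\bar R_{y(\tau),s/2+}$. It therefore satisfies the same hypothesis at the next value of $\tau$ where these groups jump.

By iteration, the average of $f$ over every compact open subgroup of $R$ is nonzero. Thus $f$ has nonzero image in the Jacquet module, and this image is a $\chi$-eigenvector of $M_{y,s}$. ∎

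**Proposition 2.3.2.** *Assume commuting blocks. Every irreducible representation is a product of irreducible pure representations.*

*Proof.* First let $\rho_1,\rho_2$ be cuspidal, with $r(\rho_1)>r(\rho_2)$, and let $\tau$ be a constituent of $\rho_1\times\rho_2$. By Lemma 2.2.1, $s=r(\tau)\ge r(\rho_1)$. By (M1), $\tau$ contains a character of level $s$ that is not nilpotent. It is not invertible either, because its block in $\rho_2$ is nilpotent.

Now $\rho_2$ contains no invertible character of level $s$. So Lemma 2.3.1 shows that the Jacquet modules of $\tau$ contain both $\rho_1\otimes\rho_2$ and $\rho_2\otimes\rho_1$. These exhaust the proper Jacquet modules of the product. Hence $\rho_1\times\rho_2$ is irreducible and isomorphic to $\rho_2\times\rho_1$.

Consequently, any irreducible $\pi$ embeds in a product of cuspidal representations arranged by decreasing depth. By Frobenius reciprocity it embeds in $\pi_1\times\dots\times\pi_t$, with the $\pi_i$ irreducible and pure of depths $r_1>\dots>r_t$.

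The same reasoning applies to every constituent of this product. So the Jacquet module of each constituent has a subquotient whose factors are pure of depths $r_1,\dots,r_t$. By the geometric lemma, the Jacquet module of the whole product has just one such subquotient. The product is therefore irreducible. ∎

### 2.4. Derivatives

Let $P=G_{m-1}N$ be the mirabolic subgroup, and let $U$ be the upper unitriangular group. For $0\le k\le m$ put
$$V_k=\left\{\begin{pmatrix}1_{m-k}&*\\0&u\end{pmatrix}\in U\right\},$$
with the character $\psi=\psi_D(u_{12}+\dots+u_{k-1,k})$.

The derivative $\pi^{(k)}$ is the space of $(V_k,\psi)$-coinvariants of $\pi$. It is a representation of $\widetilde G_{m-k}$, and we write $\Lambda_k:\pi\to\pi^{(k)}$ for the projection. Put
$$\mathrm{Wh}(\pi)=\pi^{(m)},\qquad s_k(\pi)=\dim(\pi^{(k)})^{K_{m-k}}.$$
For $f\in\pi$ and $g\in\widetilde P$, put $W^k_f(g)=\Lambda_k(gf)$ and $W_f=W_f^m$.

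We need two facts from [BZ77, §§3–4].

- **(D1)** Let $\pi^{\rm gen}$ be the space of $f$ with $W_f^k=0$ for $1\le k<m$. Then $f\mapsto W_f$ is an isomorphism from $\pi^{\rm gen}$ onto the compact induction $\operatorname{ind}_{\mu_nU}^{\widetilde P}(\mathrm{Wh}(\pi)\otimes\psi)$. If $\pi$ is cuspidal, then $\pi^{\rm gen}=\pi$.
- **(D2)** The derivative $(\pi_1\times\pi_2)^{(k)}$ has a filtration with quotients $\pi_1^{(k_1)}\times\pi_2^{(k_2)}$, where $k_1+k_2=k$, up to unramified twists of the factors.

Their proofs use the geometric lemma and the fact that $G_{m-1}$ is transitive on the nontrivial characters of $N$, with mirabolic stabilizer. Both hold over $D$ and for covers.

## 3. The truncated tensor space

In this section the tame cover is arbitrary. We construct Whittaker vectors at the exact depth and use them to compute the action of $\bar N$ on the tensor space.

### 3.1. Whittaker vectors

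For $s\ge0$ let $y_s=(-s,-2s,\dots,-ms)$. Write $J_s=G_{y_s,s}$ (for $s>0$) and $J_{s+}=G_{y_s,s+}$. Thus $1+Z\in J_s$ means
$$v(Z_{ab})\ge s(1+a-b),\tag{3.1.1}$$
and $J_{0+}=K_m^+$.

Let $U_s\subset U$ be defined by (3.1.1). Let $L_s$ be the group of lower triangular matrices $1+Z\in G_{m-1}$ with $v(Z_{ab})>s(a-b)$. For $s>0$, the formula $\psi(1+Z)=\psi_D(\sum_aZ_{a,a+1})$ defines a character of level $s$ of $J_s$.

**Lemma 3.1.1.** *Let $1\le k\le m$. Suppose that $f\in\pi$ is fixed by $L_s$, and that $V_k\cap U_s$ acts on $f$ by the character $\psi$ of $V_k$. Then $W_f^{k'}=0$ for $1\le k'<k$, and $W^k_f$ is supported on $\widetilde G_{m-k}V_kL_s$.*

*Proof.* Let $k'\le k$ and $W=W_f^{k'}$. The support of $W$ is stable under $V_{k'}$ on the left and $L_s$ on the right. We show by induction on $i\le k'$ that it lies in $V_{k'}\widetilde G_{m-i}L_s$. This is clear for $i=1$.

Suppose that $W(g)\neq0$, where $g\in\widetilde G_{m-i}$ and $i<k$. Let $x\in D^{m-i}$ be a column with $v(x_a)\ge-s(m-i-a)$ for all $a$. Place $x$ in column $m-i+1$ of a unipotent matrix. This matrix acts on $f$ by $\psi_D(x_{m-i})$. Moving it to the left of $g$ gives
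$$\psi_D(x_{m-i})=\begin{cases}\psi_D((gx)_{m-i})&\text{if } i<k',\\ 1&\text{if }i=k'.\end{cases}$$
The second case is impossible, which gives the vanishing for $k'<k$.

In the first case, $v((g-1)_{m-i,a})>s(m-i-a)$ for all $a\le m-i$. So the last row of $g$ is row $m-i$ of some $l\in L_s\cap G_{m-i}$. Then $gl^{-1}\in V_{k'}\widetilde G_{m-i-1}$, which completes the induction. ∎

For $\xi\in\mathrm{Wh}(\pi)$, let $f_s(\xi)\in\pi^{\rm gen}$ be the vector whose function $W$ is supported on $\mu_nUL_s$ and equals $\xi$ on $L_s$. It exists by (D1). For $s'\le s$,
$$e_{L_{s'}}f_s(\xi)\ \text{ is a positive multiple of }\ f_{s'}(\xi).\tag{3.1.2}$$

**Proposition 3.1.2.**

(a) *For $s>0$, the group $P\cap J_s$ acts on $f_s(\xi)$ by $\psi$.*

(b) *If $\pi$ is $r$-bounded, then $f_r(\xi)$ is fixed by $J_{r+}$.*

*Proof.* We omit $\xi$ from the notation. The group $L_s\subset G_{y_s,0+}$ normalizes $P\cap J_s$ and fixes $\psi$. So $U_sL_s=(P\cap J_s)L_s$ is a group, and $\psi$ extends to a character of it that is trivial on $L_s$.

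Since $f_0$ is fixed by $L_s$, its projection to the $(U_s,\psi)$-eigenspace is an eigenvector for $U_sL_s$. The function $W$ of this projection has value $\xi$ at $1$. By Lemma 3.1.1 the projection is $f_s$. This proves (a).

For large $s$, the lower triangular part of $J_s$ fixes $f_0$. By the Iwahori factorization, $f_s$ is then the projection of $f_0$ to the $(J_s,\psi)$-eigenspace. In particular, it is fixed by $J_{s+}$.

Now suppose that $s>r$ and that $f_s$ is fixed by $J_{s+}$. Decompose $f_s$ under $J_s/J_{s+}$. By (a), each character $X$ that appears satisfies
$$X\mathbf e_b=\mathbf e_{b+1}\qquad(1\le b<m).\tag{3.1.3}$$
As $\pi$ is $r$-bounded, $X$ is nilpotent, so $X\mathbf e_m=X^m\mathbf e_1=0$. Hence all of $J_s$ acts on $f_s$ by $\psi$.

Let $s'$ be the largest element of $\{r\}\cup\frac1{m!}\mathbb Z$ below $s$. For $1\le k\le m$ there is no integer strictly between $ks'$ and $ks$. It follows from (3.1.1) that $J_{s'+}\subset\ker(\psi|_{J_s})$. Since $L_{s'}$ normalizes $J_{s'+}$, (3.1.2) shows that $f_{s'}$ is fixed by $J_{s'+}$. We reach $r$ after finitely many steps. ∎

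### 3.2. Truncation at the pro-$p$ level

Let $m\ge2$, and let $I^{(1)}\subset K_{m-1}$ be the group of matrices that are upper unitriangular modulo $\mathfrak p$. For $\lambda\in\mathbb Z^{m-1}$ put $\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_{m-1}},1)$. The Iwasawa decomposition gives
$$(\pi^{\rm gen})^{I^{(1)}}=\bigoplus_\lambda\mathcal W_\lambda,$$
where $f\in\mathcal W_\lambda$ means that $W_f$ is supported on $\mu_nU\varpi^\lambda K_{m-1}$.

The $(U,I^{(1)})$-double cosets in this set are represented by the elements $g=\varpi^\lambda\eta$. Here $\eta\in K_{m-1}$ is monomial, with nonzero entries taken modulo $1+\mathfrak p$. Put $I_g=gI^{(1)}g^{-1}$.

The entries $(a,a+1)$ and $(a+1,a)$ of $I_g$ run over $\mathfrak p^{c_a}$ and $\mathfrak p^{1-c_a}$. The integer $c_a-(\lambda_a-\lambda_{a+1})$ is $0$ or $1$, according as $\eta^{-1}$ preserves or reverses the order of $a$ and $a+1$. The double coset supports a nonzero function exactly when all $c_a\ge1$. We then call $g$ *relevant*.

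Relevance forces $\lambda_1\ge\dots\ge\lambda_{m-1}$. For such a $\lambda$, there are $|\kappa^\times|^{m-1}$ relevant cosets for each distinct rearrangement of $\lambda$. We may therefore identify
$$(\pi^{\rm gen})^{I^{(1)}}\cong\mathrm{Wh}(\pi)\otimes\mathbb V^{\otimes(m-1)}$$
so that $\mathcal W_\lambda$ is spanned by the tensors whose valuations are a rearrangement of $\lambda$. We need only this decomposition of the tensor space, and not the Hecke algebra action computed in [BL26].

**Theorem 3.2.1.** *Let $\pi$ be $r$-bounded, and let $\lambda_1\ge\dots\ge\lambda_{m-1}$.*

(a) *The operator $e_{N(\mathfrak p^i)}$ is the identity on $\mathcal W_\lambda$ if $\lambda_{m-1}\ge1-i$, and zero otherwise.*

(b) *The group $\bar N(\mathfrak p^j)$ fixes $\mathcal W_\lambda$ if $\lambda_1<j-mr$.*

(c) *Suppose that $\pi$ is irreducible and cuspidal of depth $r$. Then $mr\in\mathbb Z$, and $e_{\bar N(\mathfrak p^j)}$ is zero on $\mathcal W_\lambda$ if $\lambda_1\ge j-mr$.*

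*Proof.* For $g\in\varpi^\lambda K_{m-1}$ and $x\in N=D^{m-1}$, we have $W_f(gx)=\psi_D((gx)_{m-1})W_f(g)$. As $x$ runs over $N(\mathfrak p^i)$, the entry $(gx)_{m-1}$ runs over $\mathfrak p^{\lambda_{m-1}+i}$. This proves (a).

*Step 1: A spanning set.* Let $g=\varpi^\lambda\eta$ be relevant. Then $\psi$ is trivial on $U\cap I_g$. Moreover, $I_g$ contains $L_0$ and all lower unitriangular matrices of $K_{m-1}$. Put
$$f=e_{I^{(1)}}\,g^{-1}f_r(\xi).$$
The function $W_f$ is supported on $\mu_nUL_rgI^{(1)}=\mu_nUgI^{(1)}$. Its value at $g$ is the average of $W_{f_r(\xi)}$ over $I_g$, which is a positive multiple of $\xi$. So these vectors span $\mathcal W_\lambda$.

The group $K_{m-1}$ normalizes $\bar N(\mathfrak p^j)$. Hence
$$e_{\bar N(\mathfrak p^j)}f=g^{-1}e_{I_g}e_Hf_r(\xi),\tag{3.2.1}$$
where $H\subset\bar N$ consists of the matrices whose entry $(m,a)$ lies in $\mathfrak p^{j-\lambda_a}$ for all $a<m$.

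*Step 2: Part* (b). If $j-\lambda_1>mr$, then $j-\lambda_a>r(1+m-a)$ for all $a$. So $H\subset J_{r+}$, and $H$ fixes $f_r(\xi)$ by Proposition 3.1.2.

*Step 3: Part* (c) *for $r>0$.* By (D1), $\mathrm{Wh}(\pi)\ne0$. For $\xi\neq0$, decompose $f_r(\xi)$ under $J_r/J_{r+}$, and let $X$ be a character that appears. It is not nilpotent, by (M1). Since $\pi$ is cuspidal, Lemma 2.3.1 shows that it is invertible.

In view of (3.1.3), this means that $X_{1m}\ne0$. That entry has degree $-mr$ in $\operatorname{gr}D$. So $mr\in\mathbb Z$, and the character is nontrivial on the root subgroup $1+\mathfrak p^{mr}E_{m1}$. If $j-\lambda_1\le mr$, this subgroup lies in $H$. Hence $e_Hf_r(\xi)=0$.

*Step 4: Part* (c) *for $r=0$.* If $j\le\lambda_1$, the group $I_gH$ contains $1+\sum_{a>1}\mathcal OE_{a1}$. Averaging over this subgroup kills $f_0(\xi)\in\pi^{K_m^+}$, by (M2). So (3.2.1) vanishes. ∎

### 3.3. Descent to the spherical level

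Let $\mathcal W_\lambda^\circ$ be the space of $K_{m-1}$-fixed vectors in $\mathcal W_\lambda$. The character $\psi$ is trivial on $U\cap\varpi^\lambda K_{m-1}\varpi^{-\lambda}$ exactly when $\lambda$ is strictly decreasing. In that case $f\mapsto W_f(\varpi^\lambda)$ is an isomorphism $\mathcal W^\circ_\lambda\to\mathrm{Wh}(\pi)$. Otherwise $\mathcal W^\circ_\lambda=0$.

**Corollary 3.3.1.** *Let $m\ge2$, and let $\pi$ be $r$-bounded with $mr\in\mathbb Z$. Then*
$$\pi^{K(j)}\ \supset\bigoplus_{j-mr>\lambda_1>\dots>\lambda_{m-1}>0}\mathcal W_\lambda^\circ.$$
*The sum has $\binom{j-mr-1}{m-1}$ terms. Equality holds if $\pi$ is irreducible and cuspidal of depth $r$.*

*Proof.* The group $K(j)$ is generated by $K_{m-1}$, $N(\mathcal O)$ and $\bar N(\mathfrak p^j)$. This is clear for $j=0$. For $j\ge1$ it follows from the Iwahori factorization, once we know that these groups generate $\operatorname{diag}(1_{m-1},1+\mathfrak p^j)$. For $x\in\mathfrak p^j$, the product $(1+E_{m-1,m})(1+xE_{m,m-1})$ has diagonal factor $\operatorname{diag}(1_{m-2},1+x,(1+x)^{-1})$ in that factorization, as required. Now apply Theorem 3.2.1. ∎

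By admissibility, irreducible cuspidal representations have finite-dimensional Whittaker spaces.

## 4. The newform theorems

In this section the cover has commuting blocks. We prove a lower bound for the spaces of fixed vectors, and then force equality by comparing with a product of cuspidal representations.

### 4.1. Two generating functions

For $\pi$ of finite length put
$$\mathsf N_\pi=\sum_{j\ge0}\dim\pi^{K(j)}\,t^j,\qquad \mathsf S_\pi=\sum_{k=0}^m s_k(\pi)\,z^k,\qquad z=\frac t{1-t}.$$
Both series are additive in exact sequences. For $k\ge1$ we have $z^k=\sum_j\binom{j-1}{k-1}t^j$.

**Lemma 4.1.1.** *We have $\mathsf N_{\pi_1\times\pi_2}=\mathsf N_{\pi_1}\mathsf N_{\pi_2}$ and $\mathsf S_{\pi_1\times\pi_2}=\mathsf S_{\pi_1}\mathsf S_{\pi_2}$.*

*Proof.* Let the ranks be $a$ and $b$, and let $Q$ be the parabolic subgroup. The restriction of $\pi_1\times\pi_2$ to $K_m$ is induced from $Q\cap K_m$.

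The cosets of $K(j)$ in $K_m$ correspond to primitive rows modulo $\mathfrak p^j$. The orbits of $Q\cap K_m$ on these rows are represented by
$$(0,\dots,0,\varpi^i\mid0,\dots,0,1),\qquad 0\le i\le j.$$
The stabilizer of the $i$-th representative projects onto $K(j-i)\times K(i)\subset G_a\times G_b$. Evaluation at the points $1-\varpi^iE_{ma}$ therefore gives
$$(\pi_1\times\pi_2)^{K(j)}\cong\bigoplus_{i=0}^j\pi_1^{K(j-i)}\otimes\pi_2^{K(i)}.\tag{4.1.1}$$
This is the first identity. The second follows from (D2) and the case $j=0$ of (4.1.1). ∎

### 4.2. A lower bound in depth zero

**Proposition 4.2.1.** *Let $\pi$ be irreducible and pure of depth zero, with $m\ge2$. For $j\ge1$,*
$$\dim\pi^{K(j)}\ge\sum_{k=1}^m s_k(\pi)\binom{j-1}{k-1}.$$

*Proof. Step 1: Lifting from a derivative.* Let $1\le k\le m$, and let $\xi'\in\pi^{(k)}$ be fixed by $K_{m-k}^+$. We claim that $\xi'=\Lambda_k(f)$ for some $f\in\pi^{K_m^+}$ on which $V_k\cap K_m$ acts by $\psi$.

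Let $\sigma$ be the $K^+_{m-k}$-fixed part of the unnormalized Jacquet module of type $(m-k,k)$. It is a representation of $\widetilde G_k$ whose constituents are pure of depth zero, and $\xi'\in\mathrm{Wh}(\sigma)$. By Proposition 3.1.2, the vector $f_0(\xi')\in\sigma$ is fixed by $K_k^+$.

Jacquet's first lemma says that $\pi^{K_m^+}$ surjects onto the $(K^+_{m-k}\times K_k^+)$-fixed vectors of the Jacquet module. Lift $f_0(\xi')$ to $\pi^{K_m^+}$, and project to the $(V_k\cap K_m,\psi)$-eigenspace. This proves the claim.

*Step 2: Construction of fixed vectors.* Fix integers $j>\lambda_1>\dots>\lambda_{k-1}>0$. Put
$$h=\varpi^{\lambda_1}1_{m-k},\qquad g=\operatorname{diag}(h,\varpi^{\lambda_1},\dots,\varpi^{\lambda_{k-1}},1).$$
For $k=1$, take $h$ and $g$ to be identity matrices.

Let $\xi$ run through a basis of $(\pi^{(k)})^{K_{m-k}}$. Since $h$ normalizes $K^+_{m-k}$, Step 1 applies to $\xi'=h\xi$ and gives a vector $f$. Define
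$$f_{k,\lambda,\xi}=e_{K_{m-1}}\,g^{-1}f.$$

The vector $g^{-1}f$ is fixed by $\bar N(\mathfrak p^j)$, because $g\bar N(\mathfrak p^j)g^{-1}\subset K_m^+$. It is also fixed by $N(\mathcal O)$. For $k\ge2$ the reason is the same, and for $k=1$ this holds by the choice of $f$. Both groups are normalized by $K_{m-1}$, so $f_{k,\lambda,\xi}\in\pi^{K(j)}$.

*Step 3: Linear independence.* Note that $L_0\subset gK_{m-1}g^{-1}$. Lemma 3.1.1 with $s=0$ gives two properties of $f_{k,\lambda,\xi}$:

- its function $W^{k'}$ vanishes for $1\le k'<k$;
- its function $W^k$ is supported on $\widetilde G_{m-k}V_k\,g\,K_{m-1}$.

For fixed $k$ and distinct $\lambda$, these double cosets are disjoint.

The value of its function $W^k$ at $g$ is the average of $W_f^k$ over $gK_{m-1}g^{-1}$. An element of that group in the support of $W^k_f$ has the form $(gxg^{-1})(gug^{-1})l$, with $x\in K_{m-k}$, $u\in V_k\cap K_{m-1}$ and $l\in L_0$.

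As the blocks commute, $gxg^{-1}=hxh^{-1}$, and this element fixes $h\xi$. As $\lambda$ is strictly decreasing, $\psi(gug^{-1})=1$. The value at $g$ is therefore a positive multiple of $h\xi$.

Given a linear relation among the $f_{k,\lambda,\xi}$, apply $W^k$ for the least $k$ that occurs, and evaluate at the points $g$. All coefficients with this $k$ must vanish. So the vectors are independent, and counting them gives the bound. ∎

### 4.3. The main result

**Theorem 4.3.1.** *For every irreducible $\pi$, the number $\mathrm{sw}(\pi)$ is an integer and*
$$\mathsf N_\pi=t^{\mathrm{sw}(\pi)}\,\mathsf S_\pi.$$

*Proof.* If $m=1$, then $r=r(\pi)$ is an integer. For $j\ge1$ the group $K(j)$ is normal, so $\pi^{K(j)}$ is $\pi$ if $j>r$ and zero otherwise. The formula follows. If $m\ge2$ and $\pi$ is cuspidal, then $\mathsf S_\pi=s_m(\pi)z^m$, and the formula is Corollary 3.3.1.

Next let $m\geq2$, and let $\pi$ be pure of depth $r$. It is a constituent of a product $\Pi$ of cuspidal representations of depth $r$. By the cuspidal case and Lemma 4.1.1, $mr\in\mathbb Z$ and
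$$\mathsf N_\Pi=t^{mr}\,\mathsf S_\Pi.\tag{4.3.1}$$

Every constituent $\tau$ of $\Pi$ satisfies $\mathsf N_\tau\ge t^{mr}\mathsf S_\tau$, coefficient by coefficient. For $r=0$ this is Proposition 4.2.1, the constant terms being equal by definition. For $r>0$, the series $\mathsf S_\Pi$ is a multiple of $z^m$, so $s_k(\tau)=0$ for $k<m$. The inequality is then Corollary 3.3.1.

The sum of these inequalities over a composition series of $\Pi$ is the equality (4.3.1). So each of them is an equality.

The general case follows from Proposition 2.3.2 and Lemma 4.1.1. ∎

Comparing constant terms shows that $s_0(\pi)=0$ when $\mathrm{sw}(\pi)>0$. Theorem B follows by reading off coefficients.

**Example 4.3.2.** Take Savin's $n$-fold cover of $\mathrm{GL}_m(F)$, and put $\bar n=n/\gcd(n,2)$. Let $\Theta_m$ be an unramified theta representation. It has a one-dimensional space of spherical vectors, and its Jacquet modules are unramified twists of $\Theta_{m-k}\otimes\Theta_k$. Under the Schur duality of [GGK25, BL26], $\mathrm{Wh}(\Theta_k)$ is a quantum exterior power of dimension $\binom{\bar n}k$. Hence, for $j\ge1$,
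$$\dim\Theta_m^{K(j)}=\sum_{k=1}^m\binom{\bar n}k\binom{j-1}{k-1}.$$
For $m\ge\bar n$ this equals $\binom{j+\bar n-1}{\bar n-1}$, which is the count (1.1.1) for an unramified generic representation of $\mathrm{GL}_{\bar n}(F)$.

### 4.4. Conductors for inner forms

Now let $n=1$. The scalar matrices $D^\times$ normalize $K(j)$ and preserve the character $\psi$ of $U$.

**Theorem 4.4.1.** *Let $\pi$ be irreducible with $\mathrm{Wh}(\pi)\ne0$, and put $c=a(\pi)-m(d-1)$. As representations of $D^\times$,*
$$\pi^{K(j)}\cong\mathrm{Wh}(\pi)^{\oplus\binom{j-c+m-1}{m-1}}.$$

*Proof. Step 1: Dimensions.* By Tadić's classification [T90], $\pi=\pi_1\times\pi_2$, where the cuspidal support of $\pi_1$ consists of unramified characters of $D^\times$ and that of $\pi_2$ contains none. Let $m_1$ and $m_2$ be their ranks. By Lemma 4.1.1 and additivity, $\mathsf S_{\pi_2}=\dim\mathrm{Wh}(\pi_2)\,z^{m_2}$.

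By (D2), a product of unramified characters has a one-dimensional Whittaker space, and hence a single generic constituent. That constituent is the irreducible product of twisted Steinberg representations attached to pairwise unlinked segments [T90]. Let $\epsilon$ be the number of these factors in $\pi_1$.

The $k$-th derivative of the Steinberg representation of $G_b$ is a twisted Steinberg representation of $G_{b-k}$. It is spherical only when $b-k\le1$, so this factor contributes $z^{b-1}(1+z)$ to $\mathsf S_{\pi_1}$. Since $1+z=(1-t)^{-1}$, Theorem 4.3.1 gives
$$\mathsf N_\pi=\dim\mathrm{Wh}(\pi)\,\frac{t^{\,\mathrm{sw}(\pi)+m-\epsilon}}{(1-t)^m}.$$

*Step 2: The conductor.* The Langlands correspondence for $\mathrm{GL}_m(D)$ preserves depth [ABPS16]. So the parameter of a cuspidal representation $\rho$ of $G_b$ has dimension $bd$ and the single slope $r(\rho)/d$. Its Swan conductor is $b\,r(\rho)$.

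The parameter of $\pi$ thus has dimension $md$ and Swan conductor $\mathrm{sw}(\pi)$. The inertia invariants in the kernel of its monodromy operator have dimension $\epsilon$, one for each Steinberg factor. Hence $a(\pi)=\mathrm{sw}(\pi)+md-\epsilon$, and the exponent of $t$ in Step 1 is $c$.

*Step 3: The action of $D^\times$.* Call a representation $\tau$ *good* if each $\tau^{K(j)}$ is a direct sum of copies of $\mathrm{Wh}(\tau)$ as a representation of $D^\times$. It remains to show that $\pi$ is good.

Products of good representations are good. Indeed, the isomorphism $\mathrm{Wh}(\tau_1\times\tau_2)\cong\mathrm{Wh}(\tau_1)\otimes\mathrm{Wh}(\tau_2)$ comes from the open Bruhat cell. It is equivariant, because scalar matrices commute with permutation matrices and preserve Haar measures on unipotent radicals.

In (4.1.1), let $\delta\in D^\times$ and $\delta'=\varpi^{-i}\delta\varpi^i$. The matrix $\operatorname{diag}(\delta'1_a,\delta1_b)$ commutes with $1-\varpi^iE_{ma}$ and lies in $\delta K(j)$. So $\delta$ acts on the $i$-th summand by $\delta'\otimes\delta$. This action is isomorphic to the usual tensor product.

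Unramified characters of $D^\times$ are good, so their products are good. The representation $\pi_1$ is a constituent of such a product, with the same one-dimensional Whittaker space. Hence $\pi_1$ is good.

Finally, let $\tau$ be one of the pure factors of $\pi_2$. If it has rank one, it is clearly good. Otherwise, Theorem 4.3.1 shows that the inclusion of Corollary 3.3.1 is an equality for $\tau$. Each isomorphism $\mathcal W_\lambda^\circ\to\mathrm{Wh}(\tau)$ is equivariant, since $\varpi^{-\lambda}\delta^{-1}\varpi^\lambda\delta$ is a diagonal matrix of units with last entry $1$. Thus $\tau$ is good, and so is $\pi$. ∎

**Example 4.4.2.** Let $\tau$ be an irreducible depth-zero representation of $D^\times$ of dimension $e>1$. The associated Speh representation $\mathrm{Sp}(\tau)$ of $\mathrm{GL}_2(D)$ has Whittaker dimension $\binom e2$ [NS23]. Its newforms have level $2$, and $\dim\mathrm{Sp}(\tau)^{K(j)}=(j-1)\binom e2$ for $j\ge1$.
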